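\documentclass[aip,jcp,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\FRT}{\mathrm{FRT}}
\newcommand{\GFPT}{\mathrm{GFPT}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Cayley trees minimize the fluctuations of first return times of random walks on finite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
On a finite network, the variance of the first return time (FRT) is determined by its mean and by the mean global first passage time (GFPT). We prove a comparison theorem for the full distributions of both times. Suppose that the balls around the target grow no faster than those of a one-dimensional reference chain with nondecreasing weights, the same total weight and the same target degree. Then the survival probability on the network is at least that of the chain at every time step, and so is the mean of every convex function of the FRT. The network may be weighted and may contain cycles of any length. Consequently, the root of a Cayley tree of order $m$ minimizes the variance and all higher moments of the FRT among all nodes of degree $m$ in all networks with maximum degree $m$ and the same number of edges. We identify all minimizers of the variance. For arbitrary sizes, the least possible variance is $\frac{m}{m-2}(M^2-4M\log_{m-1}M)+O(M)$, where $M=\langle\FRT\rangle$.
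\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A random walker released at a node $u$ of a finite network comes back to $u$ after a random number of steps, called the first return time (FRT) \cite{Redner}. Its mean is $2E/d_u$, where $E$ is the number of edges and $d_u$ is the degree of $u$ \cite{Kac,AF}. The architecture of the network therefore shows up only in the fluctuations of the FRT. These are tied to the global first passage time (GFPT), the time needed to reach $u$ from a stationary start. The GFPT measures the efficiency of a trap at $u$, for instance in a light-harvesting dendrimer \cite{BKK}.

Peng, Xu, Shao, Chen and Stanley \cite{Peng} derived the relation
\begin{equation}\label{peng}
\Var(\FRT)=2\langle\FRT\rangle\langle\GFPT\rangle-\langle\FRT\rangle^2-\langle\FRT\rangle
\end{equation}
(see also Chap.~2 of Ref.~\onlinecite{AF}) and evaluated it on Cayley trees of order $m$. They found that the reduced moment $R(\FRT)=\sqrt{\Var(\FRT)}/\langle\FRT\rangle$ is smallest at the root, where it tends to $\sqrt{m/(m-2)}$, whereas it diverges on several fractal and scale-free families. This raises two questions. Can any other network of the same maximum degree do better than the Cayley tree? And is the advantage of the tree confined to the variance?

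Other work has analyzed the FRT distribution on random regular graphs \cite{TBK} and has optimized the mean FRT averaged over nodes \cite{PSW}. Lower bounds are known for the mean GFPT in terms of the size and the target degree \cite{TBV,LJZ}, and for the variance of the passage time between two nodes \cite{Chiclana}. The closest comparison theorems are the following. Vir\'ag \cite{Virag} compared the Laplace transform of a point-to-set hitting time with that of a biased walk on a line. Heat kernels can be compared with those of spherically symmetric graphs under curvature conditions imposed at every node \cite{Woj,KLW}. Fill and Kahn \cite{FK} compared the mixing of monotone chains at all times. Bifulco and T\"aufer \cite{BT} studied the opposite extreme, the slowest absorption on metric graphs, at small and large times.

The classical variational principles \cite{AF} can bound the mean GFPT, hence the variance of the FRT, and also the Laplace transforms of both times. Such bounds do not order the survival probabilities at a given time, nor the higher moments of the FRT. Here we prove an inequality that does, under assumptions on the sizes of balls alone. It holds at every time step and for every finite size, and it is attained by Cayley trees. To our knowledge it is new even for trees. The proof writes the difference of two survival probabilities as a combination of sums of squares. It draws on the orthogonal polynomials of birth-and-death chains \cite{KM}, on the finite range of polynomials in the transition matrix \cite{Carne}, and on the strategy of the linear programming bounds for energy minimization \cite{CK} and for regular graphs \cite{Nozaki}.

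Section~\ref{sec:structure} sets up the networks and the reference chain. Section~\ref{sec:general} states and proves the comparison theorem. Section~\ref{sec:degree} applies it to networks of bounded degree and gives the scalings with size, and Sec.~\ref{sec:conclusions} concludes. The longer calculations are in the Appendices.

\section{Network structure and reference chain}
\label{sec:structure}

Let $G$ be a finite connected network without loops, with symmetric edge weights $w_{vv'}\ge0$. Put $d_v=\sum_{v'}w_{vv'}$ and $E=\frac12\sum_vd_v$. The walker steps from $v$ to $v'$ with probability $P(v,v')=w_{vv'}/d_v$. We call $G$ unweighted if the weights are edge multiplicities.

Fix a target $u$, and write $d=d_u$ and $M=2E/d$. As in Ref.~\onlinecite{Peng}, the GFPT is the first time $t\ge1$ at which the walker is at $u$, when it starts at $v$ with probability $d_v/2E$. Shell $k$ consists of the nodes at graph distance $k$ from $u$, and the ball $B_k$ is the union of shells $0,\dots,k$. We measure a ball in two ways:
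\begin{equation}
V_k=\sum_{v\in B_k}d_v,\qquad
A_k=\mbox{total weight of the edges with an endpoint in $B_k$}.
\end{equation}

Given $g\ge2$ and numbers
\begin{equation}\label{mono}
0<c_1\le c_2\le\dots\le c_g,
\end{equation}
the \emph{reference chain} is the path $0,1,\dots,g$ with weight $c_k$ between $k-1$ and $k$, and with target $0$. Its quantities carry an asterisk. With $c_0=c_{g+1}=0$, we set
\begin{equation}
\mu_k=c_k+c_{k+1},\qquad S_k=c_1+\dots+c_k,\qquad \theta_k=\mu_k+\dots+\mu_g ,
\end{equation}
where $S_0=0$. The chain steps from $k$ to $k-1$ with probability $c_k/\mu_k$ and to $k+1$ with probability $c_{k+1}/\mu_k$. For $k<g$ it has $V_k^*=S_k+S_{k+1}$ and $A_k^*=S_{k+1}$.

We say that $G$ \emph{grows no faster} than the reference chain if
\begin{equation}\label{hyp}
d=c_1,\qquad E=S_g,\qquad V_k\le V_k^*\ \mbox{ and }\ A_k\le A_k^*\quad(0\le k\le g-1).
\end{equation}
Nothing is assumed about individual nodes other than $u$, or about the diameter of $G$.

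The Cayley tree $C_{m,g}$ ($m\ge3$) has $g$ shells around its root, and all its nodes outside the last shell have degree $m$. The shell index of a walker on $C_{m,g}$ performs the reference chain with $c_k=m(m-1)^{k-1}$. The root of $C_{m,g}$ therefore has the same FRT and GFPT distributions as this chain.

\section{Comparison of FRT and GFPT on general finite networks}
\label{sec:general}

\noindent\textbf{Theorem 1.} \emph{Assume Eqs.~(\ref{mono}) and (\ref{hyp}).}

\emph{(a) For every $t$,}
\begin{equation}\label{resA}
\Pr(\GFPT>t)\ge\Pr(\GFPT^*>t).
\end{equation}

\emph{(b) For every convex function $f$ on the positive integers,}
\begin{equation}\label{resB}
\langle f(\FRT)\rangle\ge\langle f(\FRT^*)\rangle .
\end{equation}

\emph{(c) In particular,}
\begin{equation}\label{resC}
\Var(\FRT)\ge\Var(\FRT^*)=\frac2d\sum_{k=1}^g\frac{\theta_k^2}{c_k}+M-M^2 .
\end{equation}
\emph{Equality holds in Eq.~(\ref{resC}) if and only if, from every node of every shell $k$, the walker steps to shell $k-1$ with probability $c_k/\mu_k$ and to shell $k+1$ with probability $c_{k+1}/\mu_k$.}

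\medskip
Part (b) says that $\FRT^*$ precedes $\FRT$ in the convex order \cite{SS}. We now prove the theorem.

\subsection{Reduction to the survival probability}

For functions on the nodes, let $(h,h')=\sum_vd_vh(v)h'(v)$. Let $K$ be the restriction of $P$ to functions that vanish at $u$. Thus $Kh=Ph$ off $u$, and $(Kh)(u)=0$. The operator $K$ is self-adjoint and $K^t\to0$, so its eigenvalues lie in $(-1,1)$. Let $\ee$ equal $0$ at $u$ and $1$ elsewhere. Then $(K^t\ee)(v)$ is the probability that a walker from $v$ avoids $u$ up to time $t$. Define
\begin{equation}
Q(t)=(\ee,K^t\ee).
\end{equation}

For $v\ne u$ we have $[(I-K)\ee](v)=w_{vu}/d_v$. Conditioning on the first step from $u$ gives, for $t\ge1$,
\begin{equation}\label{tail}
d\,\Pr(\FRT>t)=((I-K)\ee,K^{t-1}\ee)=Q(t-1)-Q(t).
\end{equation}
With $y_+=\max(y,0)$, it follows that
\begin{equation}\label{Qrel}
Q(t)=d\,\langle(\FRT-t-1)_+\rangle\quad(t\ge0),\qquad
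\Pr(\GFPT>t)=\frac{Q(t-1)}{2E}\quad(t\ge1).
\end{equation}
These relations are standard \cite{AF}. The case $t=0$ gives $\langle\FRT\rangle=M$. Summation over $t$ gives Eq.~(\ref{peng}) in the form
\begin{equation}\label{varQ}
\Var(\FRT)=\frac2d\sum_{t\ge0}Q(t)+M-M^2 .
\end{equation}
More generally, expanding $f$ in its second differences yields
\begin{equation}
\langle f(\FRT)\rangle=f(1)+(M-1)[f(2)-f(1)]+\frac1d\sum_{t\ge1}[f(t+2)-2f(t+1)+f(t)]\,Q(t).
\end{equation}
The network and the chain have the same $d$, $E$ and $M$. Parts (a) and (b) therefore both follow from
\begin{equation}\label{goal}
\Delta(t):=Q(t)-Q^*(t)\ge0\qquad(t\ge0).
\end{equation}

\subsection{An exact expression for the difference}

Define polynomials in a variable $x$ by $\eta_0=1$, $\varphi_0=0$ and
\begin{equation}\label{rec}
c_{k+1}(\varphi_{k+1}-\varphi_k)=(1-x)\eta_k,\qquad
\eta_k-\eta_{k+1}=\mu_{k+1}\varphi_{k+1}\qquad(0\le k\le g-1).
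\end{equation}
They depend only on the reference chain. We transfer them to $G$ by setting $\be_k=\eta_k(K)\ee$ and $\bp_k=\varphi_k(K)\ee$, and we put
\begin{equation}\label{ab}
a_k=(\be_k,\be_k),\qquad
b_k=E-\sum_{j=0}^kc_{j+1}(\be_j,\bp_j+\bp_{j+1}).
\end{equation}
Appendix~\ref{app:A} shows that both are sums of squares, and that
\begin{equation}\label{balls}
a_k\ge2E-V_k,\qquad b_k\ge E-A_k\qquad(0\le k\le g-1).
\end{equation}
It also shows that on the reference chain these are equalities and $\be_g^*=0$. Hence Eq.~(\ref{hyp}) gives
\begin{equation}\label{slack}
s_k:=a_k-a_k^*\ge0,\qquad r_k:=b_k-b_k^*\ge0 .
\end{equation}

Let $F_k(z)$ be the probability generating function of the passage time from $k$ to $0$ in the reference chain, with $F_0=1$. Put
\begin{equation}
D_k(z)=\frac{F_{k-1}(z)-F_k(z)}{1-z}\quad(1\le k\le g),\qquad D_{g+1}=0 .
\end{equation}
The first-step equation $\mu_kF_k=z(c_kF_{k-1}+c_{k+1}F_{k+1})$ is equivalent to
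\begin{equation}\label{Drec}
c_kD_k-c_{k+1}D_{k+1}=\mu_kF_k/z\qquad(1\le k\le g).
\end{equation}
The central identity, derived in Appendix~\ref{app:B}, is
\begin{equation}\label{master}
\sum_{t\ge0}\Delta(t)z^t=F_g^2\int\frac{\rho(dx)}{1-zx}
+\sum_{k=0}^{g-1}\Big[s_kD_{k+1}(F_k+F_{k+1})+z\,r_k(D_{k+1}^2-D_{k+2}^2)\Big].
\end{equation}
Here $\rho$ is the spectral measure of $K$ at $\be_g$. It is a nonnegative measure on $(-1,1)$ of total mass $(\be_g,\be_g)$. The network enters the right side only through $s_k$, $r_k$ and $\rho$.

\subsection{Sign of the difference}

Write $H\succeq0$ if all coefficients of the power series $H(z)$ are nonnegative. This property is preserved by sums and products. Appendix~\ref{app:C} deduces from Eq.~(\ref{mono}) that, for $1\le k\le g$,
\begin{equation}\label{pos}
D_k\succeq0,\qquad D_k-D_{k+1}\succeq0,\qquad(2-z^2)D_k\succeq0,\qquad(2-z^2)F_g\succeq0 .
\end{equation}
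Let $\Sigma(z)$ be the sum over $k$ in Eq.~(\ref{master}). Each of its terms is the product of $D_{k+1}$ or $D_{k+1}+D_{k+2}$ with a series $\succeq0$. Thus
\begin{equation}\label{Sigma}
\Sigma\succeq0,\qquad(2+2z-z^2)\Sigma\succeq0 .
\end{equation}

\emph{Even times.} The passage time from $g$ to $0$ has the parity of $g$, so $F_g^2$ is even in $z$. The even part of $F_g^2/(1-zx)$ is then $F_g^2/(1-z^2x^2)\succeq0$. Together with $\Sigma\succeq0$, this gives $\Delta(t)\ge0$ for even $t$.

\emph{Odd times.} Equation~(\ref{tail}) gives $Q(1)=2E-2d$, so $\Delta(1)=0$. Let $t\ge3$ be odd. Negative eigenvalues of $K$ can now contribute with the wrong sign, and we offset them by using the fact that $\FRT^*$ is always even. By Eq.~(\ref{tail}),
\begin{equation}
\Delta(t-2)-2\Delta(t-1)+\Delta(t)=d\,\Pr(\FRT=t)\ge0 .
\end{equation}
Therefore
\begin{equation}\label{odd}
3\Delta(t)\ge2\Delta(t)+2\Delta(t-1)-\Delta(t-2).
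\end{equation}
The right side is the coefficient of $z^t$ in Eq.~(\ref{master}) multiplied by $2+2z-z^2$. The contribution of $\Sigma$ is nonnegative by Eq.~(\ref{Sigma}). For the integral, the odd part of $(2+2z-z^2)F_g^2/(1-zx)$ is
\begin{equation}
\frac{zF_g^2\,[\,2+(2-z^2)x\,]}{1-z^2x^2}.
\end{equation}
For $x\ge0$ this is $\succeq0$ by the last relation in Eq.~(\ref{pos}). For $-1<x<0$ it is $\succeq0$ because the bracket equals $2(1+x)+|x|z^2$. This proves Eq.~(\ref{goal}), and hence parts (a) and (b).

\emph{The variance.} At $z=1$, Eq.~(\ref{Drec}) gives $D_k(1)=\theta_k/c_k$. The mean passage time from $k$ to $0$ is $\sum_{j\le k}D_j(1)$. Weighting it by $\mu_k$ and summing gives $\sum_tQ^*(t)=\sum_k\theta_k^2/c_k$, and Eq.~(\ref{resC}) follows from Eq.~(\ref{varQ}).

Suppose that equality holds in Eq.~(\ref{resC}). Then Eq.~(\ref{master}) vanishes at $z=1$, where all its terms are nonnegative. Hence $\be_g=0$ and all $s_k=0$. By Eq.~(\ref{aSOS}) below, $\be_k$ is then the indicator of the complement of $B_k$ for $0\le k\le g$, and $B_g$ is the whole network. So $\mu_k\bp_k$ is the indicator of shell $k$ for $1\le k\le g$. Evaluating
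\begin{equation}
(I-K)\be_k=c_{k+1}(\bp_{k+1}-\bp_k)
\end{equation}
on shell $k+1$, and on shell $k$ when $k\ge1$, gives the probabilities stated in (c). Conversely, under these probabilities the shell index performs the reference chain, so equality holds. The proof of Theorem 1 is complete.

Condition (\ref{mono}) cannot simply be dropped. The path with weights $(1,2,2,9)$ satisfies Eq.~(\ref{hyp}) relative to the path with weights $(1,3,1,9)$. Yet the formula in Eq.~(\ref{resC}), which does not require monotonicity, gives the variance $1696$ for the former and $5384/3>1696$ for the latter.

\section{Fluctuation analysis of first return time on networks of bounded degree}
\label{sec:degree}

In this section $G$ is unweighted and every node other than $u$ has degree at most $m$, where $m\ge3$. The degree $d$ of the target is arbitrary, and we assume $E\ge md$. We abbreviate $\kappa=m/(m-2)$.

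\subsection{Minimal fluctuations for a target at an arbitrary node}

Let $n_k=d(m-1)^{k-1}$, and let $g\ge2$ be the largest integer with $n_1+\dots+n_g\le E$. Choose the reference chain with
\begin{equation}\label{profile}
c_k=n_k\quad(k<g),\qquad c_g=E-(n_1+\dots+n_{g-1}).
\end{equation}
Then $n_g\le c_g<mn_g$, so Eq.~(\ref{mono}) holds.

\medskip
\noindent\textbf{Theorem 2.} \emph{Every such network satisfies Eqs.~(\ref{resA})--(\ref{resC}) with the chain (\ref{profile}). In particular, suppose that $d=m$ and that $G$ has as many edges as $C_{m,g}$, and let $\GFPT_0$ and $\FRT_0$ refer to the root of $C_{m,g}$. Then}
\begin{equation}\label{cayley}
\Pr(\GFPT>t)\ge\Pr(\GFPT_0>t),\qquad\langle f(\FRT)\rangle\ge\langle f(\FRT_0)\rangle
\end{equation}
\emph{for all $t$ and all convex $f$, and}
\begin{equation}\label{cayleyvar}
\Var(\FRT)\ge\Var(\FRT_0)=\kappa M^2+2\kappa^2M-4\kappa g(M+\kappa-1).
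\end{equation}
\emph{Equality holds in Eq.~(\ref{cayleyvar}) exactly when $G$ is $C_{m,g}$, possibly with some groups of leaves merged into single nodes, and $u$ is the root.}

\medskip
To prove this, note that a node of shell $k\ge1$ has an edge to shell $k-1$, and hence at most $m-1$ other edges. By induction, shell $k$ has at most $n_k$ nodes. Therefore
\begin{equation}
V_k-V_{k-1}\le mn_k=n_k+n_{k+1},\qquad A_k-A_{k-1}\le(m-1)n_k=n_{k+1}.
\end{equation}
Since $V_0=A_0=n_1$ and $n_k\le c_k$ for $k\le g$, Eq.~(\ref{hyp}) holds and Theorem 1 applies. When $d=m$ and $G$ has the size of $C_{m,g}$, the chain (\ref{profile}) is the shell process of $C_{m,g}$. The value in Eq.~(\ref{cayleyvar}) is computed in Appendix~\ref{app:D}.

For equality, Theorem 1(c) requires inward and outward probabilities $1/m$ and $(m-1)/m$ in shells $1,\dots,g-1$. A node of degree at most $m$ meets this requirement only if it has exactly one inward edge and $m-1$ outward edges. Nodes of shell $g$ must have inward edges only. This is the stated structure, which completes the proof.

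The Cayley tree is thus the only minimizer among trees. Minimizers with cycles include the complete bipartite graph $K_{m,m}$ for $g=2$ and the Heawood graph for $m=g=3$. Equation~(\ref{cayley}) covers all moments $\langle\FRT^p\rangle$ with real $p\ge1$, all exponential moments, and all absolute central moments of order $p\ge1$.

Two extensions are immediate. First, several traps can be merged into one target after deleting the edges between them. This leaves $Q(t)$ unchanged, and $d$ is not restricted by $m$. Second, the steps may be separated by independent, identically distributed waiting times $W_i\ge0$. The sum $W_1+\dots+W_n$ increases with $n$, and $\langle f(W_1+\dots+W_n)\rangle$, when finite, is convex in $n$ for convex $f$. Hence Eqs.~(\ref{resA}), (\ref{resB}) and (\ref{cayley}) also hold for continuous-time random walks.

\subsection{Scalings}

We now fix $m$ and let $M\to\infty$. Implied constants depend on $m$ but not on $d$. Appendix~\ref{app:D} shows that the chain (\ref{profile}) has
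\begin{equation}\label{scalvar}
\Var(\FRT^*)=\kappa\big(M^2-4M\log_{m-1}M\big)+O(M).
\end{equation}
It also constructs, for every $d$ and every $E\ge md$, an admissible tree whose variance exceeds this by $O(M)$. Minimizing over all admissible networks with given $d$ and $E$, we therefore obtain
\begin{equation}\label{scalR}
\min_G R(\FRT)^2=\frac{m}{m-2}\left(1-\frac{4\log_{m-1}M}{M}\right)+O\!\left(\frac1M\right).
\end{equation}
The limit $\sqrt{m/(m-2)}$ found at the root of the Cayley tree in Ref.~\onlinecite{Peng} is thus an asymptotic lower bound for every node of every network of maximum degree $m$.

For the higher moments, put $q=(m-2)/(m-1)$. Appendix~\ref{app:E} shows that, for every $p>0$,
\begin{equation}\label{limit}
\langle(\FRT^*/M)^p\rangle\to\Gamma(p+1)\,q^{1-p}.
\end{equation}
By Theorem 2, every sequence of admissible networks with $M\to\infty$ then satisfies
\begin{equation}\label{moments}
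\liminf\frac{\langle\FRT^p\rangle}{\langle\FRT\rangle^p}\ge\Gamma(p+1)\left(\frac{m-1}{m-2}\right)^{p-1}\qquad(p\ge1).
\end{equation}
The roots of Cayley trees attain this bound for all $p$ simultaneously.

\section{Conclusions}
\label{sec:conclusions}

Upper bounds on the sizes of the balls around a target give lower bounds on its survival probability at every time, and on the mean of every convex function of its FRT. The bounds are attained by spherically symmetric networks whose edge weight between consecutive shells is nondecreasing. The proof rests on the exact identity (\ref{master}), which also determines the cases of equality.

Among networks of maximum degree $m$ that have the size of a Cayley tree, and targets of degree $m$, the root of the tree is the most efficient trap at all times and has the least variable return time. For other sizes, the chain (\ref{profile}) gives a lower bound at all times and fixes the minimal variance up to $O(M)$. We have not determined the exact minimizers for those sizes, nor whether one network is then optimal at all times.

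\appendix

\section{Derivation of Eq.~(\ref{balls})}
\label{app:A}

By Eq.~(\ref{rec}), $\eta_k$ and $\varphi_k$ have degree at most $k$, with $\eta_k(1)=1$ and $\varphi_k(1)=0$. The function $(I-K)\ee$ vanishes outside $B_1$, and each application of $K$ enlarges the support by at most one shell. Since $1-\eta_k$ is divisible by $1-x$, we have $\be_k=1$ outside $B_k$ for $0\le k\le g$. Hence
\begin{equation}\label{aSOS}
a_k=2E-V_k+\sum_{v\in B_k}d_v\,\be_k(v)^2\ge2E-V_k .
\end{equation}

For the second bound, let $\mathbf1$ be the constant function on all nodes, including $u$. Define
\begin{equation}
\sigma_{-1}=0,\qquad\sigma_k=\mathbf1-\be_k-\sigma_{k-1},\qquad\alpha_k=\sigma_k-\sigma_{k-1}.
\end{equation}
Then $\sigma_k$ vanishes outside $B_k$, and $\alpha_0$ is the indicator of $u$. For $k\ge1$ we have $\alpha_k+\alpha_{k-1}=\be_{k-1}-\be_k=\mu_k\bp_k$. We claim that
\begin{equation}\label{alpha}
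(I+P)\alpha_k=c_{k+1}(\bp_k+\bp_{k+1})\quad\mbox{off }u\qquad(0\le k\le g-1).
\end{equation}
For $k=0$ this is the relation $P\alpha_0=(I-K)\ee=c_1\bp_1$, valid off $u$. For $k\ge1$, Eq.~(\ref{rec}) gives
\begin{eqnarray}
(I+K)\mu_k\bp_k&=&2\mu_k\bp_k-(I-K)(\be_{k-1}-\be_k)\nonumber\\
&=&c_k(\bp_{k-1}+\bp_k)+c_{k+1}(\bp_k+\bp_{k+1}).
\end{eqnarray}
Off $u$, the left side equals $(I+P)(\alpha_k+\alpha_{k-1})$. Subtracting Eq.~(\ref{alpha}) for $k-1$ proves it for $k$.

Now consider the sum of squares
\begin{equation}\label{bSOS}
\beta_k=\frac12\sum_{v,v'}w_{vv'}\big[1-\sigma_k(v)-\sigma_k(v')\big]^2
=E-2(\sigma_k,\mathbf1)+(\sigma_k,(I+P)\sigma_k).
\end{equation}
The operator $P$ is self-adjoint and $(I+P)\mathbf1=2\cdot\mathbf1$. Therefore
\begin{eqnarray}
\beta_{k-1}-\beta_k&=&\big(\alpha_k,(I+P)(\mathbf1-\sigma_k-\sigma_{k-1})\big)\nonumber\\
&=&((I+P)\alpha_k,\be_k)=c_{k+1}(\be_k,\bp_k+\bp_{k+1}),
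\end{eqnarray}
where the last step uses Eq.~(\ref{alpha}) and $\be_k(u)=0$. Since $\beta_{-1}=E$, we conclude that $\beta_k=b_k$. Each edge with no endpoint in $B_k$ contributes its full weight to Eq.~(\ref{bSOS}). Thus $b_k\ge E-A_k$.

On the reference chain, let $\chi_k$ be the indicator of site $k$ and $\chi_{>k}$ that of the sites beyond $k$. Directly from the transition probabilities,
\begin{equation}
(I-K^*)\chi_{>k}=c_{k+1}\left(\frac{\chi_{k+1}}{\mu_{k+1}}-\frac{\chi_k}{\mu_k}\right),
\end{equation}
with the last term absent for $k=0$. Induction on Eq.~(\ref{rec}) gives $\be_k^*=\chi_{>k}$ and, for $k\ge1$, $\bp_k^*=\chi_k/\mu_k$. Hence $\be_g^*=0$, $a_k^*=2E-V_k^*$ and $b_k^*=E-S_{k+1}=E-A_k^*$.

\section{Derivation of Eq.~(\ref{master})}
\label{app:B}

For $0\le k\le g$, put
\begin{equation}
Z_k=F_k\eta_k-zc_{k+1}D_{k+1}\varphi_k ,
\end{equation}
so that $Z_0=1$ and $Z_g=F_g\eta_g$. The second relation in Eq.~(\ref{rec}), together with Eq.~(\ref{Drec}), gives
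\begin{equation}
Z_{k+1}=F_{k+1}\eta_k-zc_{k+1}D_{k+1}\varphi_{k+1}\qquad(0\le k\le g-1).
\end{equation}
Using $F_k-F_{k+1}=(1-z)D_{k+1}$ and the first relation in Eq.~(\ref{rec}), we find
\begin{eqnarray}
Z_k-Z_{k+1}&=&(1-zx)D_{k+1}\eta_k,\\
Z_k+Z_{k+1}&=&(F_k+F_{k+1})\eta_k-zc_{k+1}D_{k+1}(\varphi_k+\varphi_{k+1}).
\end{eqnarray}
Multiply these two lines and sum over $k$. The left side telescopes to $1-F_g^2\eta_g^2$, and division by $1-zx$ yields
\begin{equation}
\frac1{1-zx}=\frac{F_g^2\eta_g^2}{1-zx}
+\sum_{k=0}^{g-1}\Big[D_{k+1}(F_k+F_{k+1})\eta_k^2-zD_{k+1}^2\,c_{k+1}\eta_k(\varphi_k+\varphi_{k+1})\Big].
\end{equation}
Substitute $K$ for $x$ and take the quadratic form at $\ee$. Since $K$ is self-adjoint, Eq.~(\ref{ab}) with $b_{-1}=E$ gives
\begin{equation}\label{single}
\sum_{t\ge0}Q(t)z^t=F_g^2\int\frac{\rho(dx)}{1-zx}
+\sum_{k=0}^{g-1}\Big[a_kD_{k+1}(F_k+F_{k+1})-zD_{k+1}^2(b_{k-1}-b_k)\Big].
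\end{equation}
All the series involved converge for $|z|\le1$. Equation~(\ref{single}) also holds for the reference chain itself, where $\rho^*=0$ and $b_{-1}^*=E$. Subtracting the two identities and collecting the coefficient of each $r_k$ gives Eq.~(\ref{master}).

\section{Derivation of Eq.~(\ref{pos})}
\label{app:C}

Let $\xi_k$ be the passage time from $k$ to $k-1$ in the reference chain. The strong Markov property gives $F_k=F_{k-1}\langle z^{\xi_k}\rangle$, so
\begin{equation}\label{Dxi}
D_k=F_{k-1}\sum_{t\ge0}\Pr(\xi_k>t)z^t\succeq0 .
\end{equation}
This also gives $D_g-D_{g+1}\succeq0$. For $k<g$, Eqs.~(\ref{Drec}) and (\ref{mono}) give
\begin{equation}
c_k(D_k-D_{k+1})=\mu_kF_k/z+(c_{k+1}-c_k)D_{k+1}\succeq0 .
\end{equation}

Next let $1\le k<g$, so that $c_k/\mu_k\le1/2$. From any site $j\ge k$, the chain avoids $k-1$ for two more steps with probability at least $1/2$. If $j=k$, it suffices that the first step goes to $k+1$. If $j>k$, reaching $k-1$ requires a second step from $k$ to $k-1$. Hence $2\Pr(\xi_k>t+2)\ge\Pr(\xi_k>t)$, and Eq.~(\ref{Dxi}) gives $(2-z^2)D_k\succeq0$.

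Finally, $\xi_g=1$, so $D_g=F_{g-1}$ and $F_g=zD_g$. With $\gamma=c_{g-1}/\mu_{g-1}\le1/2$, we have $\langle z^{\xi_{g-1}}\rangle=\gamma z/[1-(1-\gamma)z^2]$. Therefore
\begin{equation}
(2-z^2)D_g=\gamma zF_{g-2}\left[2+\frac{(1-2\gamma)z^2}{1-(1-\gamma)z^2}\right]\succeq0,
\end{equation}
and the same follows for $(2-z^2)F_g$.

\section{Derivation of Eqs.~(\ref{cayleyvar}), (\ref{scalvar}) and (\ref{scalR})}
\label{app:D}

For the chain (\ref{profile}) we have $\theta_g=c_g$ and, for $k<g$,
\begin{equation}\label{theta}
\theta_k=2E-2S_{k-1}-n_k=\Lambda-\kappa n_k,\qquad\Lambda=d(M+\kappa-1).
\end{equation}
Consequently,
\begin{equation}
\sum_{k=1}^g\frac{\theta_k^2}{c_k}
=\frac{\Lambda^2}{dq}\big[1-(m-1)^{1-g}\big]-2\kappa\Lambda(g-1)+\kappa^2S_{g-1}+c_g .
\end{equation}
The definition of $g$ means that $(m-1)^g\le1+(m-2)M/2<(m-1)^{g+1}$. Thus $g=\log_{m-1}M+O(1)$. Inserting this into Eq.~(\ref{resC}) and using $2/q-1=\kappa$ gives Eq.~(\ref{scalvar}).

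When $c_g=n_g$, Eq.~(\ref{theta}) holds for $k=g$ as well, and $\Lambda[1-(m-1)^{-g}]=dM$. Then
\begin{equation}
\sum_{k=1}^g\frac{\theta_k^2}{c_k}=\frac{\Lambda M}{q}-2\kappa\Lambda g+\kappa^2E .
\end{equation}
Since $2(\kappa-1)/q+1=\kappa^2$, Eq.~(\ref{resC}) reduces to Eq.~(\ref{cayleyvar}).

To attain Eq.~(\ref{scalvar}) for arbitrary $E$, start from the spherically symmetric tree with $n_k$ nodes in shell $k\le g$. There remain $L=E-(n_1+\dots+n_g)<n_{g+1}$ edges, which we add as leaves. The root divides them among its children as evenly as possible. Each child divides its share in the same way, down to shell $g$, where the leaves are attached. By induction, a node of shell $k$ receives $\lfloor L/n_k\rfloor$ or $\lceil L/n_k\rceil$ of them. In particular, no node other than the root has degree above $m$.

On a tree, let $\ell_\epsilon$ be the number of edges beyond the edge $\epsilon$. The mean time to cross $\epsilon$ toward the root is $\vartheta_\epsilon=2\ell_\epsilon+1$, which is also the total degree of the nodes beyond $\epsilon$. Hence $\sum_tQ(t)=\sum_\epsilon\vartheta_\epsilon^2$.

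For $k<g$, the $n_k$ values of $\vartheta_\epsilon$ between shells $k-1$ and $k$ add up to $\theta_k$ and differ by at most $2$. Their squares thus add up to at most $\theta_k^2/n_k+n_k$. All other edges have $\vartheta_\epsilon\le2m-1$. It follows that $\sum_tQ(t)\le\sum_tQ^*(t)+O(E)$, and Eq.~(\ref{varQ}) gives $\Var(\FRT)\le\Var(\FRT^*)+O(M)$. Together with Theorem 2, this proves Eq.~(\ref{scalR}).

\section{Derivation of Eq.~(\ref{limit})}
\label{app:E}

Exponential limit laws for rare events are classical \cite{AB}. We include the short calculation needed here. Fix $\lambda>0$, set $z=e^{-\lambda/M}$, and let
\begin{equation}
U=\frac1{2E}\sum_{k=1}^g\mu_kF_k(z)\in[0,1].
\end{equation}
Summing Eq.~(\ref{Drec}) gives $zc_kD_k=\sum_{j\ge k}\mu_jF_j$. Since $\sum_{j<k}\mu_j\le2S_k\le4c_k$, we have $zD_k=MUd/c_k+O(1)$. Therefore, uniformly in $k$,
\begin{equation}\label{Fk}
1-F_k=(1-z)\sum_{j\le k}D_j=\lambda U\sum_{j\le k}\frac d{c_j}+O(g/M),
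\end{equation}
where the implied constant may depend on $\lambda$.

Moreover, $\sum_{j\le k}d/c_j=1/q+O(d/c_k)$ and $\mu_k/c_k\le m^2$. Averaging Eq.~(\ref{Fk}) with the weights $\mu_k/2E$ gives $1-U=\lambda U/q+O(g/M)$. As $g=O(\log M)$, we get $U\to q/(q+\lambda)$. The case $k=1$ of Eq.~(\ref{Fk}) then yields
\begin{equation}
\langle e^{-\lambda\FRT^*/M}\rangle=zF_1\to1-q+q\,\frac q{q+\lambda}.
\end{equation}
So $\FRT^*/M$ converges in distribution to a variable that is $0$ with probability $1-q$ and is otherwise exponential with mean $1/q$.

From any site, the mean time to reach $0$ is at most $\sum_k\theta_k/c_k\le M/q$. Markov's inequality and the Markov property give
\begin{equation}
\Pr\big(\FRT^*>1+j\lceil2M/q\rceil\big)\le2^{-j}\qquad(j=0,1,2,\dots).
\end{equation}
This uniform tail bound makes all moments converge to those of the limit law, which proves Eq.~(\ref{limit}).

\end{document}
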